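\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{const}[thm]{Construction}

\newcommand{\defi}[1]{\emph{#1}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\bP}{\mathbf P}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\X}{\mathfrak X}

\title[Parabolic simplices and specialization]{Parabolic simplices and the
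specialization inequality for tropical complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Cartwright's specialization inequality for every regular strictly
semistable degeneration whose weak tropical complex has no parabolic simplex.
This combinatorial condition replaces both the affineness and the robustness
hypotheses of the original theorem, and is strictly weaker than they are. We
show that it cannot be omitted in any dimension greater than one.
\end{abstract}

\maketitle

\section{Introduction}

Baker showed that the rank of a divisor on a curve can only increase under
specialization to the dual graph of a semistable model~\cite{baker}. Cartwright
extended this to a regular strictly semistable degeneration~$\X$ of any relative
dimension~$n$. The dual complex of~$\X$, together with certain intersection
numbers, forms a weak tropical complex~$\Delta$, and a divisor~$D$ on the
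general fiber~$X$ has a specialization~$\rho(D)$ on~$\Delta$~\cite{complexes}.
Let $h^0(\Delta,\rho(D))$ be the least number of rational points of~$\Delta$
which lie on no common member of the linear series $|\rho(D)|$. Then
\cite[Thm.~1.1]{specialization} states that
\begin{equation}\label{eq:inequality}
\dim H^0(X,\cO(D)) \leq h^0(\Delta,\rho(D)),
\end{equation}
under two hypotheses. The locally closed strata of the special fiber of
dimension at most $n-2$ must be affine, and $\X$ must be \defi{robust} in
dimensions $n-1$ and~$n$, which means that the boundary of each closed stratum
of these dimensions is a big divisor. For projective degenerations, both can be
arranged by blowing up \cite[Prop.~1.2]{specialization}, but this replaces
$\Delta$ by a different complex. In this paper, we remove both hypotheses and
isolate the obstruction to~\eqref{eq:inequality}, which can be read
from~$\Delta$.

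We call a simplex~$s$ of dimension less than~$n$ \defi{parabolic} if, near the
interior of~$s$, there is a linear function which vanishes on~$s$ and is
positive elsewhere. This amounts to the existence of a positive solution to a
system of linear equations (see Def.~\ref{d:parabolic}). We write $N(D)$ for the
union of the parabolic simplices along which $\rho(D)$ is principal. This set
never meets the interior of an $n$-dimensional simplex. Finally, $h^0_\RR$ is
defined like $h^0$, but with arbitrary points in place of rational ones.

\begin{thm}\label{t:specialization}
Let $\X$ be any regular strictly semistable degeneration, $\Delta$ its weak
tropical complex, and $D$ a divisor on its general fiber~$X$. If
$m<\dim H^0(X,\cO(D))$, then any $m$ points of $\Delta\setminus N(D)$ lie on a
member of $|\rho(D)|$. In particular, if $\Delta$ has no parabolic simplex, or
more generally if $N(D)$ is empty, then
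\begin{equation*}
\dim H^0(X,\cO(D)) \leq h^0_\RR(\Delta,\rho(D)) \leq h^0(\Delta,\rho(D)).
\end{equation*}
\end{thm}

Theorem~\ref{t:specialization} contains Cartwright's theorem, by the following
criterion.

\begin{prop}\label{p:two-functions}
Suppose that, for every $d$, each $d$-dimensional locally closed stratum of~$\X$
has $\min\{d,2\}$ algebraically independent regular functions. Then $\Delta$ has
no parabolic simplex. This is the case if each stratum of positive dimension is
affine or has big boundary.
\end{prop}

Thus, robustness in all dimensions implies~\eqref{eq:inequality} with no
affineness assumption, and two functions on each stratum are already enough.
Example~\ref{ex:sharp} gives non-robust degenerations, in every dimension
$n\geq3$, for which Theorem~\ref{t:specialization} is sharp for all toric
divisors. On the other hand, one function is not enough, and
\eqref{eq:inequality} is false without some hypothesis:

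\begin{thm}\label{t:failure}
For every $n\geq2$, there is a degeneration of $X=\PP^1\times\PP^{n-1}$ whose
dual complex is an $n$-simplex, and a divisor~$D$ on~$X$, such that
\begin{equation*}
\dim H^0(X,\cO(kD))=k+1 \quad\text{and}\quad h^0(\Delta,\rho(kD))=1
\end{equation*}
for all $k\geq0$. One locally closed stratum is $\mathbb A^1\times\PP^{n-1}$ and
all the others are affine. For $n\geq3$, $\Delta$ is a tropical complex.
\end{thm}

In low dimensions, every failure is of this kind. We say that $\Delta$ is
\defi{pure} if all of its maximal simplices have dimension~$n$.

\begin{thm}\label{t:low-dimension}
Suppose that $\Delta$ is pure.
\begin{enumerate}
\item If $n=2$, or if $n=3$ and $\Delta$ is a tropical complex, then
\eqref{eq:inequality} holds whenever $h^0(\Delta,\rho(D))\neq1$.
\item If $n=2$ and $\dim H^0(X,\cO(D))\geq2$, then \eqref{eq:inequality} holds
if and only if $N(D)$ is empty.
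\end{enumerate}
\end{thm}

For $n\geq3$, we do not claim that $N(D)$ must be empty for
\eqref{eq:inequality} to hold. However, there is an exact criterion in every
dimension if we ask that the divisor through the given points come from a
section. A section of $\cO(kD)$ over a complete valued extension of the ground
field specializes to a member of $|\rho(kD)|$ (see Section~\ref{s:sections}). We
say that a linear series \defi{interpolates} a finite subset of~$\Delta$ if,
after a further extension, the specialization of one of its members contains
that subset.

\begin{thm}\label{t:pencils}
Suppose that $\Delta$ is pure and let $S$ be a subset of~$\Delta$. Consider all
linear series contained in $|kD|$, for all $k\geq1$ and over all complete valued
extensions. Then the following are equivalent:
\begin{enumerate}
\item For every~$m$, each $m$-dimensional series interpolates any $m$ points
of~$S$.
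\item Each pencil interpolates any one point of~$S$.
\end{enumerate}
\end{thm}

We now describe the proof of Theorem~\ref{t:specialization}. The arguments in
\cite{baker} and~\cite{specialization} lift a point $p\in\Delta$ to a point
of~$X$, which imposes one linear condition on sections. Cartwright's hypotheses
serve to ensure that a divisor through the lift has a specialization
through~$p$. We do not lift points. Instead, we study the set of sections whose
specialization misses~$p$, as a subset of a Berkovich projective space. If
$p\notin N(D)$, then this set is contained in a disjoint union of open sets,
each of which avoids a hyperplane. The cup-length argument from
Lusternik--Schnirelmann theory \cite[Ch.~1]{clot} shows that $m$ such sets
cannot cover an $m$-dimensional projective space.

Several other ingredients come from earlier work. Parabolic vertices appear,
without this name, in Cartwright's example of a weak tropical surface violating
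the maximum principle \cite[Sec.~2]{surfaces}. The effectivity of the
specialization of a section is a form of the refined specialization
of~\cite{specialization} and of the slope formula of Gubler, Rabinoff, and
Werner~\cite{grw}. For curves, describing a tropicalized linear series by
finitely many linear forms is familiar from \cite{jensen-payne,matroids}.
Cartwright conjectured that $h^0_\RR=h^0$ \cite[Conj.~3.2]{specialization}. We
do not settle this conjecture, but Theorem~\ref{t:specialization} shows that the
inequality does not need rational points.

Section~\ref{s:complexes} fixes our conventions, introduces parabolic simplices,
and proves Proposition~\ref{p:two-functions}. Section~\ref{s:series} defines the
invariants $h^0$ and $h^0_\RR$, deduces Theorem~\ref{t:low-dimension} from
Theorem~\ref{t:specialization}, and constructs the examples.
Section~\ref{s:sections} specializes sections over field extensions. Theorems
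\ref{t:specialization} and~\ref{t:pencils} are proved in Section~\ref{s:proof}.

\section{Tropical complexes}\label{s:complexes}

Throughout, $R$ is a discrete valuation ring with uniformizer~$\pi$, fraction
field~$K$, and algebraically closed residue field~$\Bbbk$. A \defi{degeneration}
is a regular scheme~$\X$, flat and proper over~$R$, whose special fiber is a
connected, reduced, simple normal crossing divisor. Its general fiber~$X$ has
dimension $n\geq1$. Completing $R$ changes none of the quantities which we
compare, so we assume that $R$ is complete, and we set $\log|\pi|=-1$.

We follow the terminology of \cite[Sec.~2]{specialization}. A simplex~$s$ of the
dual complex~$\Delta$ corresponds to a closed stratum~$C_s$, which is smooth and
proper of dimension $n-\dim s$. Its boundary~$D_s$ is the union of the smaller
strata in~$C_s$, and $C_s\setminus D_s$ is the \defi{locally closed stratum}.
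Simplices of dimensions $n$ and $n-1$ are \defi{facets} and \defi{ridges}. The
\defi{weak tropical complex} of~$\X$ consists of~$\Delta$ and the integers
$\alpha(v,r)=-\deg C_v\cdot C_r$, for $v$ a vertex of a ridge~$r$. It is a
\defi{tropical complex} if, for each $(n-2)$-simplex~$q$, the intersection
matrix~$M_q$ of the components of~$D_q$ on the surface~$C_q$ has a positive
eigenvalue. This is equivalent to robustness in dimension~$2$
\cite[Prop.~2.9]{complexes}.

Simplices are always closed. The barycentric coordinates of a point~$p$ are
denoted~$p_v$, and $\langle u,p\rangle$ means $\sum u_vp_v$. The \defi{open
star} $\st(s)$ is the union of the interiors of the simplices containing~$s$.

A \defi{formal sum} is a finite integral combination of $(n-1)$-dimensional
polyhedra in~$\Delta$ with rational slopes, taken up to subdivision. When it is
written in terms of the cells of a polyhedral subdivision of~$\Delta$, it is
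\defi{effective} if its coefficients are non-negative, and it then
\defi{contains} the points of the closed cells with positive coefficient. If $D$
is a divisor on~$X$ with closure~$\overline D$ in~$\X$, then
\begin{equation*}
\rho(D)=\sum_r(\deg\overline D\cdot C_r)[r].
\end{equation*}

A \defi{PL function} is a continuous function which is piecewise affine with
integral slopes on each simplex. Given a PL function~$\phi$, choose a
subdivision on whose cells it is affine. The coefficient of an $(n-1)$-cell~$P$
in $\div(\phi)$ is computed as follows. If $P$ meets the interior of a facet, we
subtract an affine function with integral slopes so that $\phi$ vanishes on~$P$,
and add the slopes on the two sides, measured against the lattice distance
from~$P$. If $P$ lies in a ridge~$r$, the coefficient is
\begin{equation}\label{eq:div}
\sum_{f\supset r}\phi_f(w_f)-\sum_{v\in r}\alpha(v,r)\phi_r(v).
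\end{equation}
Here, $w_f$ is the vertex of the facet~$f$ opposite~$r$, $\phi_r$ is the affine
function on~$r$ which agrees with~$\phi$ on~$P$, and $\phi_f$ is the affine
function on~$f$ which agrees with~$\phi$ on the $n$-cell adjacent to~$P$. These
rules have the properties which characterize $\div$ in
\cite[Sec.~2]{specialization}, where every ridge is assumed to lie in a facet.
As in \cite[Sec.~2]{surfaces}, we also use~\eqref{eq:div} for a ridge which lies
in no facet. A PL function is \defi{linear} if it is locally affine on each
simplex and its divisor is zero.

\begin{lem}\label{l:max}
Let $Z$ be a formal sum and let $\phi$ be the maximum of finitely many PL
functions~$\phi_j$ on an open set. If each $Z+\div(\phi_j)$ is effective on that
set, then so is $Z+\div(\phi)$.
\end{lem}

\begin{proof}
Take a subdivision on whose cells all of these functions are affine. Given an
$(n-1)$-cell~$P$, choose $j$ such that $\phi=\phi_j$ on~$P$. Then $\phi-\phi_j$
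is non-negative and vanishes on~$P$, so by either of the two rules, $P$ has a
non-negative coefficient in $\div(\phi-\phi_j)$.
\end{proof}

\begin{defn}\label{d:parabolic}
Let $s$ be a simplex which is not a facet, and let $C_t$ range over the
components of~$D_s$. We say that $s$ is \defi{parabolic} if there are positive
integers~$m_t$ such that the divisor $\sum m_tC_t$ on~$C_s$ has degree zero on
every $1$-dimensional stratum contained in~$C_s$. We say that $\rho(D)$ is
\defi{principal along~$s$} if, on $\st(s)$, it is the divisor of a PL function
which is affine on each simplex. The union of the parabolic simplices along
which $\rho(D)$ is principal is denoted~$N(D)$.
\end{defn}

The next lemma shows that this agrees with the description in the introduction,
and so depends only on the weak tropical complex.

\begin{lem}\label{l:parabolic}
A simplex~$s$ which is not a facet is parabolic if and only if there is a linear
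function on $\st(s)$ which vanishes on the interior of~$s$ and is positive
elsewhere.
\end{lem}

\begin{proof}
For each component $C_t$ of~$D_s$, let $w_t$ be the vertex of~$t$ which is not
in~$s$. Collections of integers~$m_t$ correspond bijectively to PL
functions~$\lambda$ on $\st(s)$ which are affine on each simplex and vanish on
the interior of~$s$. Namely, on a simplex $s'\supset s$, we have
$\lambda(p)=\sum_{t\subset s'}m_tp_{w_t}$.

Let $r\supset s$ be a ridge. If $t\subset r$, then $C_t$ is a connected
component of $C_{w_t}\cap C_s$, so it has degree $-\alpha(w_t,r)$ on~$C_r$.
Otherwise, $C_t$ meets~$C_r$ transversely, in one point for each facet
containing both $t$ and~$r$. By~\eqref{eq:div}, the degree of $\sum m_tC_t$
on~$C_r$ is therefore the coefficient of~$r$ in $\div(\lambda)$.
\end{proof}

\begin{rmk}\label{r:codimension}
A maximal simplex which is not a facet is parabolic, since its boundary divisor
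is empty. A ridge which lies in a facet is not parabolic. If an
$(n-2)$-simplex~$q$ is parabolic, then $M_q$ annihilates a positive
vector~$(m_i)$, and so
\begin{equation*}
x^TM_qx=-\sum_{i<j}(M_q)_{ij}\,m_im_j\,(x_i/m_i-x_j/m_j)^2\leq0
\end{equation*}
for all~$x$. Thus, a tropical complex has no parabolic $(n-2)$-simplex.
\end{rmk}

\begin{proof}[Proof of Proposition~\ref{p:two-functions}]
We claim that if $Y=C_s$ has positive dimension and $M$ is a line bundle on~$Y$
of degree zero on all of its $1$-dimensional strata, then $\dim H^0(Y,M)\leq1$.
This implies the proposition. Indeed, if $s$ were parabolic, then a non-constant
regular function on $C_s\setminus D_s$ would give a large multiple of
$\sum m_tC_t$ two independent sections.

We prove the claim by induction on $\dim Y$, the case of a curve being clear.
Suppose that $\dim Y\geq2$ and $\dim H^0(Y,M)\geq2$, and let $S_1,\ldots,S_l$ be
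the components of~$D_s$. By induction, some non-zero section of~$M$ vanishes
on~$S_i$, and so the product of these is a non-zero section~$\tau$ of~$M^l$
vanishing on~$D_s$. Let $F\subset\Bbbk(Y)$ be the field of ratios of two
sections of the same positive power of~$M$. If $h$ is regular on
$Y\setminus D_s$, then $h\tau^j$ is a regular section for large~$j$, and so
$h\in F$. Thus, $F$ has transcendence degree at least~$2$.

We next find $g\in F$ which restricts to a non-constant rational function on
every~$S_i$. The valuation defined by~$S_i$ has a residue field of transcendence
degree $\dim Y-1$. Restricting it to~$F$ lowers this number by at most the
transcendence degree of $\Bbbk(Y)$ over~$F$, which is at most $\dim Y-2$.
Therefore, some $g_i\in F$ restricts to a non-constant function on~$S_i$. Let
$W$ be the $\Bbbk$-span of the squarefree monomials in $g_1,\ldots,g_l$, and let
$G_i$ be the product of those~$g_j$ which have a pole along~$S_i$. The least
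order along~$S_i$ of an element of~$W$ is attained by both $G_i$ and~$g_iG_i$,
and their leading terms are linearly independent. The same is then true of two
general elements of~$W$, for all $i$ at once, and we take $g$ to be their ratio.

Write $g=\sigma_1/\sigma_0$, where $\sigma_0$ and~$\sigma_1$ are sections
of~$M^k$. They vanish to the same order~$o_i$ along~$S_i$. Let $h$ be a
non-constant regular function on $Y\setminus D_s$, with order~$-e_i$
along~$S_i$. Some $e_i$ is positive because $Y$ is proper. Let $b/a$, with
$a\geq1$ and $b\geq0$, be the least of the ratios $o_i/e_i$ for which $e_i>0$.
Then $\sigma_0^ah^b$ and $\sigma_0^{a-1}\sigma_1h^b$ are regular sections
of~$M^{ak}$. On a component~$S_i$ where the minimum is attained, their
restrictions are non-zero and have non-constant ratio. This contradicts the
inductive hypothesis.

Finally, if $C_s\setminus D_s$ is affine or $D_s$ is big, then the regular
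functions on $C_s\setminus D_s$ generate the function field of~$C_s$, which
gives the last assertion.
\end{proof}

We close this section with the balancing condition. Let $Q$ be an $(n-2)$-cell
of a subdivision adapted to a formal sum~$Z$, and let $\lambda$ be linear near
the interior of~$Q$ and constant on~$Q$. Then $\mult_{Z,Q}(\lambda)$ is the sum,
over the $(n-1)$-cells $P\supset Q$, of the coefficient of~$P$ times the lattice
slope of~$\lambda$ along~$P$. A \defi{divisor} on~$\Delta$ is a formal sum for
which all of these numbers vanish. The proof of the following lemma combines the
arguments of \cite[Sec.~2]{surfaces} with the Hodge index theorem; compare
\cite[Prop.~3.16]{complexes}.

\begin{lem}\label{l:balanced}
Suppose that every ridge of~$\Delta$ lies in a facet.
\begin{enumerate}
\item With $Q$ and $\lambda$ as above, if $\psi$ is a PL function which is
affine on the cells containing~$Q$ and constant on~$Q$, then
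$\mult_{\div(\psi),Q}(\lambda)=0$.
\item If $\Delta$ is a tropical complex, then $\rho(D)+\div(\phi)$ is a divisor
for every divisor~$D$ on~$X$ and every PL function~$\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
Near a general point of~$Q$, the subdivision is the product of~$Q$ with a
complex of rational cones of dimension at most~$2$, which we refine to be
unimodular. A function such as $\psi$ or~$\lambda$ is recorded by its vector of
slopes along the rays, and $\div$ acts on these vectors by a square matrix~$M$.
By our two rules, an off-diagonal entry of~$M$ is the number of cones spanned by
the corresponding two rays. Thus, $M$ is symmetric, and the multiplicity in~(1)
is $\lambda^TM\psi=\psi^TM\lambda=0$.

For~(2), fix $Q$ and~$\lambda$, and let $s$ be the smallest simplex
containing~$Q$. Choose a function~$\ell$, affine on every simplex and integral
at the vertices, such that $\phi-\ell$ is constant on~$Q$. By~(1), it suffices
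to check the condition for
\begin{equation*}
Z=\rho(D)+\div(\ell)=\sum_r(\deg A\cdot C_r)[r],
\qquad A=\overline D+\sum_v\ell(v)C_v.
\end{equation*}
If $s$ is a facet, no term of~$Z$ contains~$Q$. If $s$ is a ridge, the
contributions from the two sides of~$Q$ cancel. If $s$ has dimension $n-2$, let
$m_r$ be the slope of~$\lambda$ along $r\supset s$, and put $W=\sum m_rC_r$. By
the proof of Lemma~\ref{l:parabolic}, $W$ is orthogonal to every component
of~$D_s$. Hence $W^2=0$, and $W$ is orthogonal to a divisor of positive
self-intersection. By the Hodge index theorem, $W$ is numerically trivial
on~$C_s$, and so $\mult_{Z,Q}(\lambda)=\deg A\cdot W=0$.
\end{proof}

\section{Linear series}\label{s:series}

\begin{defn}\label{d:h0}
The \defi{linear series} $|\rho(D)|$ is the set of effective formal sums
$\rho(D)+\div(\phi)$, where $\phi$ is a PL function on~$\Delta$. We define
$h^0_\RR(\Delta,\rho(D))$ to be the least cardinality of a finite subset
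of~$\Delta$ which is contained in no member of $|\rho(D)|$, or $\infty$ if there
is no such subset. We define $h^0(\Delta,\rho(D))$ in the same way, using only
points with rational coordinates.
\end{defn}

Clearly, $h^0_\RR\leq h^0$. In \cite[Def.~3.1]{specialization}, members of the
linear series are also required to be balanced. Under the hypotheses of that
paper's main theorem, $\Delta$ is a tropical complex in which every ridge lies
in a facet. For all such degenerations, balancing is automatic by
Lemma~\ref{l:balanced}, so the two definitions agree. For other degenerations,
we do not require balancing, either of $\rho(D)$ or of the members of its linear
series.

Our first application uses the fact that a PL function can be modified near a
parabolic vertex without changing it anywhere else.

\begin{proof}[Proof of Theorem~\ref{t:low-dimension}]
By Remark~\ref{r:codimension}, every parabolic simplex is a vertex. If
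$h^0(\Delta,\rho(D))=0$, then $H^0(X,\cO(D))=0$ by the case $m=0$ of
Theorem~\ref{t:specialization}. So, suppose that $h^0(\Delta,\rho(D))\geq2$, and
let $p_1,\ldots,p_m$ be distinct points with $m<\dim H^0(X,\cO(D))$.
Theorem~\ref{t:specialization} gives a member $\rho(D)+\div(\phi)$ containing
those~$p_i$ which are not in~$N(D)$.

Let $v$ be one of the remaining points. It is a parabolic vertex, and we let
$\lambda$ be as in Lemma~\ref{l:parabolic}. For small $\epsilon>0$, the set
$\Omega=\{\lambda\leq\epsilon\}$ is a compact neighborhood of~$v$ in $\st(v)$
which contains no other~$p_i$. Since $h^0\geq2$, some member
$\rho(D)+\div(\psi)$ contains~$v$, and we add a constant so that
$\psi(v)>\phi(v)$. For a large integer~$j$, we have $\psi-j\lambda<\phi$ on the
boundary of~$\Omega$, and we replace $\phi$ by $\max\{\phi,\psi-j\lambda\}$
on~$\Omega$. By Lemma~\ref{l:max}, this gives a member of $|\rho(D)|$, which is
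unchanged outside~$\Omega$ and agrees with $\rho(D)+\div(\psi)$ near~$v$.
Repeating this at each remaining point proves~(1).

For~(2), we only need to show that if $n=2$ and $v\in N(D)$, then no member~$E$
of $|\rho(D)|$ contains~$v$, because then $h^0\leq1$. Near~$v$, $E$ is the
divisor of a PL function, so $\mult_{E,v}(\lambda)=0$ by
Lemma~\ref{l:balanced}(1). All slopes of~$\lambda$ at~$v$ are positive and $E$
is effective, so every segment at~$v$ has coefficient zero.
\end{proof}

Our examples all come from one family of toric degenerations.

\begin{const}\label{c:pyramid}
For $d\geq1$, let $T_d\subset\RR^d$ be a unimodular simplex with vertices
$w_0=0,w_1,\ldots,w_d$, and put $\beta_i=w_{i+1}-w_i$, with indices modulo
$d+1$. The polyhedra
\begin{equation}\label{eq:cells}
\conv(w_j:j\in J)+\cone(\beta_i:i\in I),
\qquad J\neq\emptyset,\quad I\cap J=\emptyset,
\end{equation}
form a unimodular subdivision of~$\RR^d$, whose recession fan is the fan
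of~$\PP^d$. Indeed, writing the point with barycentric coordinates~$x_i$ as
$\sum y_iw_i+\sum t_i\beta_i$, with $y_i,t_i\geq0$, $y_it_i=0$, and
$\sum y_i=1$, amounts to solving $t_i=\max\{0,t_{i-1}-x_i\}$. This cyclic
recursion has a unique solution because $\sum x_i=1$.

Now fix $a,b\geq1$ and let $n=a+b$. Let $h$ be the affine function on~$T_a$
which is $0$ at~$w_0$ and $1$ at the other vertices. For cells $F+\kappa$
of~$\RR^a$ and $G+\kappa'$ of~$\RR^b$ as in~\eqref{eq:cells}, we form
\begin{equation*}
\{(x,y):x\in F,\ y\in h(x)G\}+(\kappa\times\kappa').
\end{equation*}
These polyhedra subdivide~$\RR^n$: over each point of~$\RR^a$ they cut out a
dilate of the subdivision of~$\RR^b$, or else its recession fan. The bounded
ones are the faces of a pyramid with apex $v=(0,0)$ and base
$T_{a-1}\times T_b$, where $T_{a-1}$ is the face opposite~$w_0$. We choose a
unimodular triangulation of the base, such as the staircase triangulation, take
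its cone from~$v$, and subdivide the unbounded cells accordingly. The result is
unimodular, so it defines a toric degeneration~$\X$ of $X=\PP^a\times\PP^b$
whose dual complex~$\Delta$ is the triangulated pyramid
\cite[Sec.~IV.3]{kkmsd}.

The locally closed stratum of a simplex~$s$ is the union of the torus orbits of
the cells with bounded part~$s$. For $s\neq v$, the recession cones of these
cells are the faces of a single cone, so the stratum is affine. For $s=v$, the
stratum is $\mathbb A^a\times\PP^b$.

Each ridge~$r$ in the boundary of the pyramid lies in one unbounded $n$-cell
$r+\RR_{\geq0}\beta$, and we call the primitive vector~$\beta$ the \defi{label}
of~$r$. The side of the pyramid on which $x$ lies in the face opposite~$w_i$ has
label $(\beta_i,0)$. The side on which $y/h(x)$ lies in the face opposite~$w_i$
has label $(0,\beta_i)$. If $D_\beta\subset X$ is the toric divisor of~$\beta$,
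then $\rho(D_\beta)$ is the sum of the ridges with label~$\beta$. For
$\mu\in\ZZ^n$, the divisor
$\sum_w\langle\mu,w\rangle C_w+\sum_\beta\langle\mu,\beta\rangle\overline
D_\beta$ is principal, where $w$ ranges over the vertices of~$\Delta$. Thus, as
a function on~$\Delta$, $\mu$ has divisor
$-\sum\langle\mu,\beta\rangle\rho(D_\beta)$.

It follows that for $D=\sum d_\beta D_\beta$, the coefficient of
$\rho(D)+\div(\phi)$ along a ridge with label~$\beta$ is
$d_\beta-\partial_\beta\phi$. The sum is effective if and only if these numbers
are non-negative and $\phi$ is convex on the pyramid. In that case, convexity
gives
\begin{equation}\label{eq:slope-bound}
\partial_\beta\phi(p)\leq d_\beta
\end{equation}
at any general point~$p$ such that the ray $p+\RR_{\geq0}\beta$ leaves the
pyramid through a side with label~$\beta$.
\end{const}

\begin{proof}[Proof of Theorem~\ref{t:failure}]
Take $a=1$ and $b=n-1$ in Construction~\ref{c:pyramid}. The pyramid is a simplex
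and the strata are as stated. If $n\geq3$, the $2$-dimensional locally closed
strata are affine, so $\X$ is robust in dimension~$2$ and $\Delta$ is a tropical
complex.

Let $D$ be the toric divisor of the ray $(-1,0)$, which is a fiber of
$X\to\PP^1$. No ridge has this label, so $\rho(kD)=0$. Suppose that $\div(\phi)$
is effective. Then \eqref{eq:slope-bound} applies to each $\beta=(0,\beta_i)$ at
every general point, with $d_\beta=0$. These vectors span $0\times\RR^b$ and sum
to zero, so $\phi$ depends only on~$x$. Hence $\phi$ is affine near~$v$. The
ridges through~$v$ have the labels $(0,\beta_i)$, so $\div(\phi)$ vanishes
near~$v$. Thus, the linear series is non-empty, but no member contains~$v$, and
so $h^0(\Delta,\rho(kD))=1$.
\end{proof}

\begin{ex}\label{ex:sharp}
Now take $a\geq2$. The stratum $\mathbb A^a\times\PP^b$ shows that $\X$ is not
robust in dimension~$n$, so \cite[Thm.~1.1]{specialization} does not apply.
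However, Proposition~\ref{p:two-functions} does, and we claim that
Theorem~\ref{t:specialization} is an equality for every
$D=\sum d_\beta D_\beta$.

Let $U$ be a small open ball in the interior of a facet, consisting of points
$(x,y)$ with $x$ near the barycenter of~$T_a$ and $y$ in the interior of
$\frac14T_b$. As $x$ moves in the direction~$\beta_i$, we have $h(x)>\frac14$
until $x$ leaves~$T_a$, because $1-2/(a+1)\geq\frac13$. Thus,
\eqref{eq:slope-bound} holds on~$U$ for every~$\beta$. So, if
$\rho(D)+\div(\phi)$ is effective, then all slopes of~$\phi$ on~$U$ belong to
\begin{equation*}
\{\mu\in\ZZ^n:\langle\mu,\beta\rangle\leq d_\beta\text{ for all }\beta\},
\end{equation*}
which has $l=\dim H^0(X,\cO(D))$ elements. Choose an open rational segment
in~$U$ along which these elements have distinct slopes. The restriction
of~$\phi$ to the segment is convex, so it has at most $l-1$ corners, and it has
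a corner at each point which lies on $\rho(D)+\div(\phi)$. Therefore, no member
contains $l$ given rational points of the segment, and
$h^0(\Delta,\rho(D))\leq l$.
\end{ex}

\section{Specialization of sections}\label{s:sections}

In this section, we associate a member of $|\rho(D)|$ to any non-zero section
of~$\cO(D)$ over any complete valued extension of~$K$. Put
$\cL=\cO_\X(\overline D)$ and $H=H^0(X,\cO(D))$, so that $H_R=H^0(\X,\cL)$ is a
lattice in~$H$.

Each $p\in\Delta$ defines a monomial valuation~$\val_p$ on~$K(X)$
\cite[Sec.~2.4]{mustata-nicaise}. If $p$ lies in a simplex~$s$ and $x_v$ is a
local equation for~$C_v$, then an element of the completed local ring at the
generic point of~$C_s$ can be expanded as $\sum a_ux^u$, with each $a_u$ either
zero or a unit. Its valuation is $\min\{\langle u,p\rangle:a_u\neq0\}$,
independently of all choices. For non-zero $\sigma\in H$, we define
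$\phi_\sigma(p)=-\val_p(\sigma)$, using any local generator of~$\cL$ to regard
$\sigma$ as a function. By Dickson's lemma, finitely many exponents compute the
minimum for all $p\in s$. Thus, $\phi_\sigma$ is a PL function which is convex
on each simplex.

\begin{lem}\label{l:effective}
For every non-zero $\sigma\in H$, the sum $\rho(D)+\div(\phi_\sigma)$ is
effective.
\end{lem}

\begin{proof}
We may assume that $\sigma\in H_R$. By convexity, we only need to consider an
$(n-1)$-cell~$P$ contained in a ridge~$r$. Choose $p$ in the interior of~$P$
whose coordinates~$p_v$, for $v\in r$, are linearly independent over~$\QQ$. We
work on the complement in~$\X$ of the components of $\bigcap_{v\in r}C_v$ other
than~$C_r$.

For non-negative integers $u=(u_v)_{v\in r}$, let $I^u=\cO(-\sum u_vC_v)$. Let
$I_{\geq t}$ and $I_{>t}$ be the sums of the ideals~$I^u$ with
$\langle u,p\rangle\geq t$ and $\langle u,p\rangle>t$, respectively. The numbers
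$\langle u,p\rangle$ are distinct and form a discrete set. By Krull's
intersection theorem, there is a largest one, $t=\langle u,p\rangle$, such that
$\sigma$ is a section of $I_{\geq t}\cL$. Since the $x_v$ form a regular
sequence, $I_{\geq t}/I_{>t}$ is the line bundle $I^u|_{C_r}$. Thus, $\sigma$
has a non-zero image~$\bar\sigma$ in a line bundle on~$C_r$ of degree
\begin{equation*}
d=\deg\overline D\cdot C_r+\sum_{v\in r}\alpha(v,r)u_v.
\end{equation*}

For a facet $f\supset r$, let $e_f$ be the order of vanishing of~$\bar\sigma$ at
the point~$C_f$. In the local ring of~$\X$ at this point, $\sigma$ is a unit
times $x^ux_{w_f}^{e_f}$, plus an element of~$I_{>t}$. The ideal~$I_{>t}$ has
finitely many monomial generators, each of valuation greater than~$t$ at~$p$.
Therefore, for $p'\in f$ near~$p$,
\begin{equation*}
\phi_\sigma(p')=-\langle u,p'\rangle-e_fp'_{w_f}.
\end{equation*}
The same argument at the generic point of~$C_r$ shows that
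$\phi_\sigma=-\langle u,\cdot\rangle$ on~$P$. By~\eqref{eq:div}, the coefficient
of~$P$ in $\rho(D)+\div(\phi_\sigma)$ is $d-\sum_fe_f$. This is the number of
zeros of~$\bar\sigma$ outside~$D_r$, so it is non-negative.
\end{proof}

\begin{lem}\label{l:forms}
For each facet~$f$, there is a finite set $A_f\subset\ZZ^{n+1}$, whose elements
have distinct slopes on~$f$, and there are linear forms $c_{f,u}$ on~$H$ for
$u\in A_f$, with the following property. If $L$ is a complete valued extension
of~$K$ and $\sigma\in H\otimes_KL$ is non-zero, then there is a PL
function~$\phi_\sigma$ on~$\Delta$ such that $\rho(D)+\div(\phi_\sigma)$ is
effective and
\begin{equation}\label{eq:forms}
\phi_\sigma(p)=\max_{u\in A_f}\big(\log|c_{f,u}(\sigma)|-\langle u,p\rangle\big)
\end{equation}
for every facet~$f$ and every $p\in f$.
\end{lem}

\begin{proof}
The completed local ring of~$\X$ at~$C_f$ is
$R[[x_0,\ldots,x_n]]/(x_0\cdots x_n-\pi)$. After choosing a generator of~$\cL$,
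each $\sigma\in H_R$ has a unique expansion
\begin{equation}\label{eq:expansion}
\sigma=\sum_uc_{f,u}(\sigma)x^u,\qquad c_{f,u}(\sigma)\in R,
\end{equation}
over those $u\in\ZZ_{\geq0}^{n+1}$ with at least one entry equal to zero. No two
of these exponents differ by a multiple of $(1,\ldots,1)$, so they have distinct
slopes on~$f$. Writing each non-zero coefficient as a unit times a power of
$x_0\cdots x_n$ shows that \eqref{eq:forms} holds if the maximum is taken over
all~$u$.

The $c_{f,u}$ are $R$-linear, and the submodule of $H_R^\vee[x_0,\ldots,x_n]$
generated by the elements $c_{f,u}x^u$ is generated by those with $u$ in a
finite set~$A_f$. Thus, each $c_{f,u}$ is an $R$-linear combination of forms
$c_{f,u'}$ with $u'\in A_f$ and $u'\leq u$ in every coordinate. So the maximum
over all~$u$ equals the maximum over~$A_f$, and this remains true over any
extension. Together with Lemma~\ref{l:effective}, this proves the lemma for
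$L=K$.

Since $K$ is complete and discretely valued, every finite-dimensional
$K$-subspace of~$L$ has an orthogonal basis \cite[Sec.~2.4]{bgr}. Therefore, a
non-zero $\sigma\in H\otimes_KL$ can be written as $\sum a_j\sigma_j$, where the
$\sigma_j\in H$ and $a_j\in L$ are non-zero, and $|\sum a_jb_j|=\max|a_jb_j|$
for all $b_j\in K$. We set
\begin{equation*}
\phi_\sigma=\max_j\big(\log|a_j|+\phi_{\sigma_j}\big).
\end{equation*}
Orthogonality gives~\eqref{eq:forms}, and Lemma~\ref{l:max} gives effectivity.
\end{proof}

We fix such a function for each~$\sigma$ and call
$E_\sigma=\rho(D)+\div(\phi_\sigma)$ the \defi{specialization} of~$\sigma$.

\begin{rmk}\label{r:gauss}
If $\Delta$ is pure, then \eqref{eq:forms} determines~$\phi_\sigma$, and it is
unchanged by further field extensions. Substituting $x_0=\pi/(x_1\cdots x_n)$
turns \eqref{eq:expansion} into a Laurent series, and for $p$ in the interior
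of~$f$, $\phi_\sigma(p)$ is the logarithm of its Gauss norm with radii
$e^{-p_1},\ldots,e^{-p_n}$. By continuity,
$\phi_{\sigma\tau}=\phi_\sigma+\phi_\tau$ for sections of multiples of~$D$.
Likewise, $\phi_{\sigma+\tau}=\phi_\sigma$ on the closure of the set where
$\phi_\sigma>\phi_\tau$.
\end{rmk}

\section{Proof of the specialization inequality}\label{s:proof}

We begin with the covering lemma which takes the place of counting linear
conditions.

\begin{lem}\label{l:covering}
Let $L$ be a complete valued extension of~$K$ and let $\bP$ be the Berkovich
analytification of~$\PP^m_L$. Suppose that each of $U_1,\ldots,U_m\subset\bP$ is
a disjoint union of open sets, and that each of these open sets avoids some
hyperplane defined over~$L$. Then $U_1\cup\cdots\cup U_m\neq\bP$.
\end{lem}

\begin{proof}
We may assume that $m\geq1$. Let $\theta\in H^1(\PP^m,\Omega^1)$ be the class of
the Euler sequence. For $1\leq j\leq m$, the exterior power
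\begin{equation*}
0\to\Omega^j\to\cO(-j)^{\oplus\binom{m+1}{j}}\to\Omega^{j-1}\to0
\end{equation*}
has a middle term with no cohomology, and its connecting maps are multiplication
by~$\pm\theta$. Thus, $\theta^m\in H^m(\PP^m,\Omega^m)$ is non-zero, in any
characteristic. Pullback along the morphism of ringed spaces $\bP\to\PP^m$
respects cup products, and it is an isomorphism on the cohomology of coherent
sheaves by the GAGA theorem \cite[Sec.~3.4]{berkovich}. So $\theta^m$ remains
non-zero on~$\bP$.

The class~$\theta$ vanishes on the complement of any hyperplane in~$\PP^m$,
because this complement is affine. Hence its pullback vanishes on each of the
open sets making up~$U_i$, and so on their disjoint union. It therefore comes
from a class with support in the closed set $\bP\setminus U_i$. Multiplying
these $m$ classes, we see that $\theta^m$ comes from a class with support in
$\bigcap_i(\bP\setminus U_i)$, and so this intersection is not empty.
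\end{proof}

Now let $V\subset H\otimes_KL$ be a subspace of dimension $m+1$, and let $\bP$
be the analytification of the projective space of lines in~$V$. A point
$\xi\in\bP$, with completed residue field $\cH(\xi)$, is represented by a
non-zero section $\sigma_\xi\in V\otimes_L\cH(\xi)$. We write $\phi_\xi$ and
$E_\xi$ for its PL function and its specialization. For $p\in\Delta$, we put
\begin{equation*}
B(p)=\{\xi\in\bP:E_\xi\text{ does not contain }p\}.
\end{equation*}

In the next definition and two lemmas, we assume that every maximal simplex
containing~$p$ is a facet. Let $\gamma_\xi$ be the germ at~$p$ of
$\phi_\xi-\phi_\xi(p)$. If $\xi\in B(p)$, then $E_\xi$ vanishes near~$p$, so
$\gamma_\xi$ is affine on each facet and has divisor~$-\rho(D)$.

\begin{defn}
A facet~$f$ containing~$p$ is \defi{separating} for~$V$ at~$p$ if, whenever
$\xi,\eta\in B(p)$ satisfy $\gamma_\eta\leq\gamma_\xi$, the two germs agree
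on~$f$.
\end{defn}

\begin{lem}\label{l:separating}
If there is a separating facet for~$V$ at~$p$, then $B(p)$ is contained in a
disjoint union of open sets, each of which avoids a hyperplane defined over~$L$.
\end{lem}

\begin{proof}
For each facet $f\ni p$ and each $u\in A_f$, put
\begin{equation*}
z_{f,u}(\xi)=|c_{f,u}(\sigma_\xi)|\,e^{-\langle u,p\rangle-\phi_\xi(p)}.
\end{equation*}
By~\eqref{eq:forms}, these numbers lie in $[0,1]$, do not depend on the choice
of~$\sigma_\xi$, and define a continuous map~$z$ from~$\bP$ to a Euclidean
space. Moreover, for $p'\in f$ near~$p$,
\begin{equation}\label{eq:germ}
\gamma_\xi(p')=\max\{\langle u,p-p'\rangle:u\in A_f,\ z_{f,u}(\xi)=1\}.
\end{equation}
Fix~$\xi$. If $z(\eta)$ is close enough to~$z(\xi)$, then every coordinate which
is less than~$1$ at~$\xi$ is also less than~$1$ at~$\eta$, and so
$\gamma_\eta\leq\gamma_\xi$.

Now let $f$ be a separating facet. For $\xi\in B(p)$, the germ~$\gamma_\xi$ is
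affine on~$f$, so it is given there by a unique term of~\eqref{eq:germ}. This
partitions $B(p)$ into finitely many non-empty sets~$B_u$, indexed by elements
of~$A_f$, and $c_{f,u}$ does not vanish at any point of~$B_u$. By the previous
paragraph and the choice of~$f$, no point of $z(B_u)$ lies in the closure of
$z(B_{u'})$ when $u'\neq u$. Let $\delta_u(\xi)$ be the distance from $z(\xi)$
to $z(B_u)$. Then the sets
\begin{equation*}
\{\xi\in\bP:c_{f,u}(\sigma_\xi)\neq0\text{ and }
\delta_u(\xi)<\delta_{u'}(\xi)\text{ for all }u'\neq u\}
\end{equation*}
are open and pairwise disjoint. The one indexed by~$u$ contains~$B_u$ and avoids
the hyperplane $c_{f,u}=0$.
\end{proof}

\begin{lem}\label{l:not-separating}
Suppose that there is no separating facet for~$V$ at~$p$. Then:
\begin{enumerate}
\item The point~$p$ lies in~$N(D)$.
\item If $\Delta$ is pure, then for some $k\geq1$ and over some complete valued
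extension, there is a pencil in~$|kD|$ which does not interpolate~$p$.
\end{enumerate}
\end{lem}

\begin{proof}
For each facet $f\ni p$, choose $\xi_f,\eta_f\in B(p)$ such that
$\gamma_{\eta_f}\leq\gamma_{\xi_f}$ and the two germs differ on~$f$. Put
\begin{equation*}
\lambda=\sum_{f\ni p}(\gamma_{\xi_f}-\gamma_{\eta_f}).
\end{equation*}
Let $s_0$ be the simplex whose interior contains~$p$. We extend each of these
germs to $\st(s_0)$, affinely on every simplex. By~\eqref{eq:div}, the
extensions of $\gamma_{\xi_f}$ and~$\gamma_{\eta_f}$ still have divisor
$-\rho(D)$, and so $\lambda$ is linear. Since $\lambda$ vanishes at~$p$ and is
non-negative near~$p$, it is non-negative on $\st(s_0)$ and vanishes on the
interior of~$s_0$. It is not identically zero on any facet containing~$p$, so it
is positive on the interior of each of them.

Let $s\supset s_0$ be maximal among the simplices on whose interior $\lambda$
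vanishes. Then $s$ is not a facet. On the interior of any larger simplex,
$\lambda$ is affine, non-negative, and not identically zero, and so it is
positive. Thus, $s$ is parabolic by Lemma~\ref{l:parabolic}. As
$\st(s)\subset\st(s_0)$, any of the functions $-\gamma_{\xi_f}$ shows that
$\rho(D)$ is principal along~$s$. Since $p\in s$, this proves~(1).

For~(2), choose a complete valued extension of~$L$ containing all of the fields
$\cH(\xi_f)$ and $\cH(\eta_f)$. Over it, $\sigma=\prod_f\sigma_{\xi_f}$ and
$\tau=\prod_f\sigma_{\eta_f}$ are sections of $\cO(kD)$, where $k$ is the number
of facets containing~$p$. By Remark~\ref{r:gauss}, neither $E_\sigma$ nor
$E_\tau$ contains~$p$, and near~$p$, the difference $\phi_\sigma-\phi_\tau$ is
$\lambda$ plus a constant. In particular, $\sigma$ and~$\tau$ span a pencil.

Let $a$ and~$b$ be non-zero elements of any further extension. If
$\phi_{a\sigma}(p)\geq\phi_{b\tau}(p)$, then $\phi_{a\sigma}>\phi_{b\tau}$ on
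the interiors of the facets near~$p$, and so
$\phi_{a\sigma+b\tau}=\phi_{a\sigma}$ near~$p$. Otherwise,
$\phi_{a\sigma+b\tau}=\phi_{b\tau}$ near~$p$. In neither case does
$E_{a\sigma+b\tau}$ contain~$p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pencils}]
Condition~(2) is a special case of~(1). Conversely, assume~(2), let
$V\subset H^0(X,\cO(kD))\otimes_KL$ have dimension $m+1$, and let
$p_1,\ldots,p_m\in S$. By Lemma~\ref{l:not-separating}(2), applied to~$kD$,
there is a separating facet for~$V$ at each~$p_i$. By Lemmas~\ref{l:separating}
and~\ref{l:covering}, some $\xi\in\bP$ lies in none of the sets~$B(p_i)$, and
then $E_\xi$ contains every~$p_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:specialization}]
Take $L=K$ and choose a subspace $V\subset H$ of dimension $m+1$. We claim that
for any $p\notin N(D)$, the set $B(p)$ is contained in an open set of the kind
considered in Lemma~\ref{l:covering}. If every maximal simplex containing~$p$ is
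a facet, this follows from Lemmas~\ref{l:not-separating}(1)
and~\ref{l:separating}.

Otherwise, $p$ lies in a maximal simplex~$s$ which is not a facet. Then $s$ is
parabolic, so $\rho(D)$ is not principal along~$s$. This forces $s$ to be a
ridge, since $\rho(D)$ would vanish on $\st(s)$ if $s$ had smaller dimension. It
also means that no affine function~$\ell$ on~$s$ with integral slopes gives $s$
the coefficient zero in $\rho(D)+\div(\ell)$. By~\eqref{eq:div}, every member of
$|\rho(D)|$ then has a positive coefficient on each $(n-1)$-cell of~$s$. Thus,
$B(p)$ is empty, which proves the claim.

Now let $p_1,\ldots,p_m$ be points of $\Delta\setminus N(D)$. By the claim and
Lemma~\ref{l:covering}, there is a point $\xi\in\bP$ outside
$B(p_1)\cup\cdots\cup B(p_m)$, and $E_\xi$ is a member of $|\rho(D)|$ containing
all of the~$p_i$. If $N(D)$ is empty, this applies to every set of fewer than
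$\dim H$ points of~$\Delta$, and so $\dim H\leq h^0_\RR(\Delta,\rho(D))$.
\end{proof}

\end{document}
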